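\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ecc}{ecc}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\MSR}{\textsf{MSR}}
\newcommand{\MSD}{\textsf{MSD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}

\title{Polynomial-Time Approximations for Min-Sum Radii\\ and Min-Sum Diameters Clustering with Exact Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The capacitated Min-Sum Radii (\MSR) and Min-Sum Diameters (\MSD) problems ask to split $n$ points of a metric space into $k$ clusters of at most $U$ points each, with the smallest total radius or diameter. The known constant-factor approximations take time exponential in $k$.

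We give a deterministic polynomial-time $O(1)$-approximation for both problems when $n=kU$. This is the problem of finding $k$ clusters of equal size, and it contains the instances behind the strongest known hardness results. For arbitrary instances, let $h\le\min\{k,kU-n\}$ be the number of clusters of an optimal solution that are not full. We reduce the number of clusters from $k$ to $O(h)$ in polynomial time, losing a constant factor. This gives an $O(1)$-approximation in time $2^{O(h^2)}n^{O(1)}$, and a polynomial-time $O(\eps^{-1}\log(2/\eps))$-approximation with $k+\lfloor\eps h\rfloor$ clusters. No capacity is ever exceeded.
\end{abstract}

\section{Introduction}

Without side constraints, min-sum radii and min-sum diameters clustering are now well understood. Grandoni, Gupta and Yadav gave FPT approximation schemes for both~\cite{GGY-fpt} and then a PTAS for \MSR~\cite{GGY-ptas}. Their scheme for \MSD{} extends to \emph{mergeable} constraints, which are preserved under unions of clusters. The most basic constraint that is not mergeable is an upper bound on the cluster size. Under this constraint much less is known: \emph{can a constant factor be achieved in polynomial time?}

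An instance consists of a metric space $(X,d)$ on $n$ points and integers $k,U$ with $k\le n\le kU$. A \emph{cluster} is a nonempty set of at most $U$ points. It is \emph{full} if it has $U$ points and \emph{partial} otherwise. A \emph{clustering} is a partition of $X$ into clusters, and we seek one with at most $k$ clusters.
\begin{itemize}
\item In capacitated \MSD{} we minimize the sum of the diameters of the clusters.
\item In capacitated \MSR{} every cluster gets its own center in $X$, and we minimize the sum over the clusters of the largest distance to the center.
\end{itemize}
The objectives are within a factor $2$ of each other, since any point of a cluster can be its center. We therefore work with $\cost(\cF)=\sum_{F\in\cF}\diam(F)$.

Capacitated \MSR{} has been the subject of a long series of FPT algorithms~\cite{IV,BLS,JKY,FG,DL,FLFHF}. Buchem et al.~\cite{BERW} point out that no polynomial-time constant-factor approximation is known, and the later algorithms in this series are also exponential in $k$.

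\subsection{Our Results}

Our first result answers the question when there is no spare capacity.

\begin{theorem}[Balanced clustering]\label{thm:bal}
If $n=kU$, then capacitated \MSD{} and \MSR{} have deterministic polynomial-time $O(1)$-approximations. For \MSR{} this remains true if the centers must be distinct sites from a given set, each with its own capacity of at most $U$.
\end{theorem}

The NP-hardness of beating the factor $2$, and the factor $3$ with given sites, is proved on instances with $n=kU$~\cite{DL,FLFHF}. So a constant is the best possible here. Every cluster has to be filled exactly, and an algorithm that overloads clusters or adds new ones does not solve this problem.

For general instances, let $\opt_h$ be the least cost of a clustering with exactly $k$ clusters of which at most $h$ are partial. Splitting a cluster never raises the cost, so $\opt_h$ is the unrestricted optimum as soon as $h\ge\min\{k,kU-n\}$. In the next two theorems $h$ is part of the input and $\opt_h<\infty$. We show that only the partial clusters make the problem hard.

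\begin{theorem}[From $k$ to $h$]\label{thm:red}
In deterministic polynomial time one can find a family $\cS$ of disjoint full clusters of cost $O(\opt_h)$ with the following property. The number $k'=k-|\cS|$ is $O(h)$, and the points outside $\cS$ have a clustering of cost $O(\opt_h)$ with at most $k'$ clusters. Consequently, a clustering of cost $O(\opt_h)$ with at most $k$ clusters can be found in time $2^{O(h^2)}n^{O(1)}$.
\end{theorem}

\begin{theorem}[Few extra clusters]\label{thm:extra}
For every $\eps\in(0,1]$ one can find, in deterministic polynomial time, a clustering of cost $O(\eps^{-1}\log(2/\eps))\cdot\opt_h$ with at most $k+\lfloor\eps h\rfloor$ clusters. In particular, every instance has a polynomial-time constant-factor approximation with $(1+\eps)k$ clusters for each fixed $\eps$.
\end{theorem}

These results stop short of the full question. We do not obtain a polynomial-time constant factor with exactly $k$ clusters when $h$ is large. We have also made no attempt to optimize the constants, which are large.

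\subsection{Our Techniques}

\subsubsection{The Algorithm for Balanced Clustering}

Suppose that all clusters are full. Then every set whose size is not divisible by $U$ is cut by some cluster. This suggests the moat-growing method for constrained forests~\cite{AKR,GW}, which Goemans and Williamson used to partition a metric into trees of equal size. But a diameter can be far smaller than a spanning tree. Take $U$ sites at pairwise distance $1$, with $U+1$ points at each. One cluster of diameter $1$ collects all the surplus points, while a forest pays $U-1$. Thus some surplus should travel along shared edges, and some should wait to be collected by a large ball. The surplus of a set changes unpredictably when sets merge, so this choice arises again at every scale.

We let a fractional solution make the choice, using three ideas.
\begin{enumerate}
\item We first buy a family of balls, the \emph{hubs}. Whenever the fractional solution has constant weight near a point in some range of radii, there is a hub nearby with a radius in that range.
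\item We grow moats around the hubs. A region keeps growing while it is cut by a constant weight of balls that are small compared with the region. One ball may cut many regions, so the usual dual bound fails. However, once two long regions have been joined at a ball, joining a third adds much less than its own diameter. This saving pays for the repeated use of the ball.
\item When a region stops, its surplus can only leave through large balls. These pay for sending the surplus to a hub. A region that has sent away too much takes some points back, and we arrange that this is paid for once per connected piece of the forest.
\end{enumerate}
The relaxation is handled by the round-or-cut method~\cite{CFLP,ASS}. Inequalities that see the number of points modulo the capacity were used for capacitated $k$-median by Li~\cite{Li}. The hubs are chosen by a variant of the primal--dual algorithms of~\cite{JV,CP}.

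\subsubsection{The Algorithms for General Instances}

The same algorithm produces $O(h)$ partial clusters when the optimum has $h$. We commit to its full clusters of small diameter. These may break up many optimal clusters, but an exchange argument along a forest repairs the damage at constant cost. Finally, a greedy procedure lowers the number of clusters from $O(k)$ to $(1+\eps)k$.

\subsection{Related Work}

\noindent\textbf{Uncapacitated problems.} Polynomial-time constant factors go back to Charikar and Panigrahy~\cite{CP}, and reached $3+\eps$ in~\cite{BERW}. After the PTAS of~\cite{GGY-ptas}, Feng et al.~\cite{FJFLHF} gave a deterministic PTAS for \MSR{} and a $2$-approximation for \MSD, both with outliers. These algorithms bound the total radius of the optimal balls in a region by the size of the region. With capacities no such bound holds.

\medskip\noindent\textbf{Capacitated problems.} Inamdar and Varadarajan~\cite{IV} gave the first FPT constant factor, which was improved in~\cite{BLS,JKY,FG,DL}. Feng et al.~\cite{FLFHF} determined the optimal FPT ratios, which are $2$ or $3$ depending on the model. Theorem~\ref{thm:red} replaces the parameter $k$ by $h$ in any such algorithm for uniform capacities, at a constant loss. Theorem~\ref{thm:extra} is an analogue of the algorithm of Li~\cite{Li} for capacitated $k$-median with $(1+\eps)k$ centers.

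\section{Preliminaries and Notation}

Distances are rational, and distinct points may be at distance zero. We assume $U\ge2$. For a set $S$ let $\res(S)=|S\cap X|\bmod U$.

Cut every class of coincident points into full clusters and at most one partial cluster. Among clusterings of cost zero, this one has the fewest clusters and the fewest partial clusters. We may therefore assume that the optimum is positive. The algorithms try every \emph{guess} $\tau=2^jd_{\min}\le 2kd_{\max}$ with $j\ge0$, where $d_{\min}$ and $d_{\max}$ are the extreme positive distances. One guess lies in $[\opt_h,2\opt_h)$.

\begin{lemma}[Cutting a tree]\label{lem:cut}
Let a tree of length $\ell$ be given in the metric, together with disjoint sets $B_i\subseteq X$, called bags. Suppose that all points of $B_i$ are within distance $\rho_i$ of one vertex of the tree, its anchor. Then in polynomial time we can split $\bigcup_iB_i$ into clusters, at most one of them partial, of total cost at most
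\[2\ell+2\sum_i\rho_i\,(|B_i|/U+2).\]
\end{lemma}
\begin{proof}
Walk around the doubled tree and order the bags by the first visit to their anchors. List the points bag by bag, and cut the list into blocks of $U$. The diameter of a block is at most the length of the walk between its first and last anchors, plus twice the largest $\rho_i$ of a bag meeting it. These parts of the walk do not overlap, and $B_i$ meets at most $|B_i|/U+2$ blocks.
\end{proof}

\section{Clusterings with Few Partial Clusters}

All three theorems rest on the following result. Let $c_0=3\cdot10^5$.

\begin{proposition}\label{prop:main}
Given $h\ge0$ and $\tau>0$, a deterministic polynomial-time algorithm either correctly reports that $\opt_h>\tau$, or returns a clustering of cost at most $c_0\tau$ with at most $c_0h$ partial clusters.
\end{proposition}

Taking $h=0$ and the smallest successful guess gives the first statement of Theorem~\ref{thm:bal}. The statement about sites is proved in Appendix~\ref{app:sites}. Throughout this section,
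\[C=100,\qquad \Gamma=101,\qquad K=404,\qquad \lambda=\tau/h\quad(\lambda=\infty\text{ if }h=0).\]

\subsection{The General Approach}

Let $\cR=\{2^j\tau/k: 0\le j\le\lceil\log_2k\rceil\}$. A \emph{ball} is a pair $\beta=(c_\beta,r_\beta)\in X\times\cR$. Its points are those of $X$ within distance $r_\beta$ of $c_\beta$. A ball \emph{crosses} $S$ if it has a point in $S$ and a point outside $S$.

Suppose $\opt_h\le\tau$. Represent each optimal cluster by a ball centered at one of its points, using the least radius in $\cR$ that is at least its diameter. These radii sum to at most $3\tau$. Let $z_\beta$ indicate that $\beta$ is used, and $q_\beta$ that it is used for a partial cluster. Let $w_{v,r}$ indicate that the cluster of $v$ has a ball of radius $r$. Then
\begin{equation}\label{eq:budget}
\sum_\beta r_\beta z_\beta\le3\tau,\qquad \sum_{v,r}r\,w_{v,r}\le3\tau U,\qquad \sum_\beta q_\beta\le h,\qquad 0\le z,q,w\le1.
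\end{equation}
Write $w(S,b)=\sum_{v\in S\cap X}\sum_{r\ge b}w_{v,r}$. For $a\le b$ in $\cR\cup\{\infty\}$ put
\[
m(S,a,b)=\sum_{\substack{\beta\text{ crosses }S\\ r_\beta<a}}z_\beta\;+\sum_{\substack{\beta\subseteq S\\ r_\beta<a}}q_\beta\;+\sum_{\substack{\beta\text{ meets }S\\ a\le r_\beta<b}}z_\beta .
\]
The optimal solution also satisfies, for all $S,a,b$,
\begin{equation}\label{eq:res}
\res(S)\,m(S,a,b)+w(S,b)\ \ge\ \res(S).
\end{equation}
This is clear if $m(S,a,b)\ge1$. If $m(S,a,b)=0$, every cluster that meets $S$ and has a ball of radius below $b$ is full and lies inside $S$. The number $w(S,b)$ of the other points of $S$ is then congruent to $\res(S)$ modulo $U$.

Now fix any \emph{fractional} $(z,q,w)$ satisfying~\eqref{eq:budget}. In four phases we either find a violated inequality~\eqref{eq:res} or construct the required clustering.

\subsection{Phase 1: Choosing the Hubs}

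For $v\in X$ and $a\le b$ in $\cR$, let $N(v,a,b)$ be the set of balls $\beta$ with $a\le r_\beta\le b$ and $d(v,c_\beta)\le\Gamma r_\beta$. Call $(v,a,b)$ a \emph{request} if $z(N(v,a,b))\ge1/4$.

\begin{lemma}\label{lem:hubs}
In polynomial time we can find a set $H$ of balls with $\sum_{\eta\in H}r_\eta\le12\tau$ such that every request $(v,a,b)$ has some $\eta\in H$ with $a\le r_\eta\le b$ and $d(v,c_\eta)\le3\Gamma r_\eta$.
\end{lemma}
\begin{proof}
Give each request $e$ a variable $\alpha_e=0$. Call $\beta$ \emph{tight} if $\sum_{e:\beta\in N(e)}\alpha_e=r_\beta$. Process the requests in nondecreasing order of $b$, raising $\alpha_e$ until $N(e)$ contains a tight ball. Two tight balls \emph{conflict} if both belong to $N(e)$ for some $e$ with $\alpha_e>0$. Scan the tight balls in nonincreasing order of radius, and add a ball to $H$ if it conflicts with none added before. Then
\[\sum_{\eta\in H}r_\eta\le\sum_e\alpha_e\le4\sum_e\alpha_e\,z(N(e))\le4\sum_\beta r_\beta z_\beta\le12\tau.\]

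Consider a request $e=(v,a,b)$, and a ball $\beta\in N(e)$ that is tight at the end of its turn. If $\beta\in H$ we are done. Otherwise $\beta$ conflicts with some $\eta\in H$ with $r_\eta\ge r_\beta\ge a$, through a request $e'=(v',a',b')$ with $\alpha_{e'}>0$. No request containing $\beta$ is raised after $\beta$ becomes tight, so $e'$ was not processed after $e$. Hence $r_\eta\le b'\le b$. Going from $v$ through $c_\beta$ and $v'$ gives $d(v,c_\eta)\le3\Gamma r_\eta$.
\end{proof}

The members of $H$ are the \emph{hubs}. We regard each hub as a new vertex located at its center.

\subsection{Phase 2: Growing the Moats}

We maintain a forest on $X\cup H$, whose components are called \emph{regions}, and a \emph{depth} $y(v)$ for each vertex. The \emph{width} of a region is
\[\Phi(S)=\max_{u,v\in S}\big(d(u,v)+y(u)+y(v)\big).\]
A ball $\beta$ is \emph{small} for $S$ if $Cr_\beta\le\Phi(S)$.

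Initially the forest has no edges, all depths are zero, the hubs are active, and the points are inactive. As the time $\theta$ increases, the depths in active regions grow at rate one. Suppose $y(u)+y(v)=d(u,v)$ for some $u$ in an active region and $v$ in another region. Then we add the edge $uv$, and the merged region is active. An active region $S$ stays active as long as at least one of the following holds.
\begin{enumerate}
\item[(A1)] It contains a hub $\eta$ with $\theta<Kr_\eta$.
\item[(A2)] The balls that are small for $S$ and cross $S$ have $z$-weight at least $1/4$.
\item[(A3)] We have $\theta<\lambda$, and the balls contained in $S$ have $q$-weight at least $1/4$.
\end{enumerate}
When none holds, $S$ becomes inactive and we record it as \emph{frozen}. It is \emph{early} if this happens before time $\lambda$, and \emph{late} otherwise. For a frozen set, $\Phi(S)$ means its width when it froze. A frozen set may later be absorbed by an active region.

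Condition (A2) cannot stop holding between merges, and it guarantees a further merge. The other two conditions expire at known times. So the process ends after polynomially many events. The frozen sets form a laminar family, and throughout the process
\begin{equation}\label{eq:pack}
y(u)+y(v)\le d(u,v)\qquad\text{whenever $u$ and $v$ lie in different regions.}
\end{equation}

The \emph{home} of a hub is the first frozen set containing it. By (A1), a hub $\eta$ has depth at least $Kr_\eta$ when its home freezes. Every active region contains a hub that has always been active, so every frozen set is the home of some hub. Two such hubs in one active region have the same home. Therefore:
\begin{quote}
$(\ast)$ At any time, the number of sets that will be frozen later is at most the number of active regions.
\end{quote}

Let $Y$ be the integral over time of the number of active regions. The next lemma is the key to bounding it.

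\begin{lemma}\label{lem:long}
Let $\cB$ be any set of balls, of total radius $R$. Let $A(\cB)$ be the integral over time of the number of active regions $S$ crossed by a ball of $\cB$ that is small for $S$. Then $A(\cB)\le5R+Y/10$.
\end{lemma}
\begin{proof}
For the analysis we maintain a second forest, whose trees are unions of regions. For one of its trees $\mathcal T$, with path metric $d_{\mathcal T}$, put
\[\Psi(\mathcal T)=\max_{x,x'}\big(d_{\mathcal T}(x,x')+y(x)+y(x')\big),\qquad \ecc(u)=\max_x\big(d_{\mathcal T}(u,x)+y(x)\big).\]
Then $\Psi/2\le\ecc(u)\le\Psi$ for every vertex $u$. Also $\Psi(\mathcal T)\ge\Phi(S)$ for every region $S\subseteq\mathcal T$.

Each edge added by the algorithm is added to the second forest if it joins different trees. In addition, we act as soon as a tree with $\Psi\ge Cr_\beta$ contains a point $v$ of some $\beta\in\cB$. If $\beta$ has no \emph{pin} yet, $v$ becomes its pin $u_\beta$. If $\beta$ has a pin in another tree, we add the edge $u_\beta v$. This edge is a \emph{link} of $\beta$, and its length is at most $2r_\beta$.

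Consider the potential $\sum_{\mathcal T}\Psi(\mathcal T)$, which starts at zero. The growth of the depths raises it by at most $2Y$ in total. An edge $uv$ of the algorithm has length $y(u)+y(v)$, so adding it does not raise the potential. The first link of $\beta$ raises it by at most $2r_\beta$.

We claim that each further link of $\beta$ lowers the potential by at least $48r_\beta$. The first link joined two trees with $\Psi\ge100r_\beta$. So from then on, each side of that link contains a vertex $x'$ with $d_{\mathcal T}(u_\beta,x')+y(x')\ge50r_\beta$. Any path starting at $u_\beta$ can be extended backwards to one of these two vertices. Hence $\ecc(u_\beta)\le\Psi-50r_\beta$. A further link joins the tree of the pin, of value $\Psi_1$, to a tree of value $\Psi_2$, and both values are at least $100r_\beta$. The new tree has value at most
\[\max\{\Psi_1,\ \Psi_2,\ (\Psi_1-50r_\beta)+2r_\beta+\Psi_2\}\le\Psi_1+\Psi_2-48r_\beta,\]
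as claimed. Let $R'$ be the sum of $r_\beta$ over all links other than first links. The potential is nonnegative, so $48R'\le2Y+2R$.

Now let $S$ be active and crossed by a ball $\beta\in\cB$ that is small for $S$. The tree containing $S$ contains $u_\beta$. There are two cases.
\begin{itemize}
\item The tree is larger than $S$. Then one of its edges leaves $S$. This edge is a link, because the edges of the algorithm lie inside regions. We charge the growth of $S$ to this link. By~\eqref{eq:pack}, a link is charged at most its length in total.
\item The tree equals $S$. Then $u_\beta\in S$, and some point of $\beta$ lies outside $S$. By~\eqref{eq:pack}, $y(u_\beta)\le2r_\beta$. We charge the growth of $S$ to the pin, which is thus charged at most $2r_\beta$ in total.
\end{itemize}
Altogether $A(\cB)\le2R+2R'+2R\le4R+(Y+R)/12\le5R+Y/10$.
\end{proof}

\begin{lemma}\label{lem:Y}
We have $Y\le10^4\tau$, and at most $10^4h$ frozen sets are late.
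\end{lemma}
\begin{proof}
Let $Y_i$ be the contribution of the regions satisfying (A$i$). Lemma~\ref{lem:hubs} gives $Y_1\le12K\tau$. At most $4h$ regions satisfy (A3) at once, so $Y_3\le4\tau$.

To bound $Y_2$, put each ball $\beta$ into $\cB$ independently with probability $z_\beta$. A region satisfying (A2) is then counted in $A(\cB)$ with probability at least $1-e^{-1/4}>1/5$. Taking expectations in Lemma~\ref{lem:long} gives $Y_2/5\le15\tau+Y/10$. Hence $Y\le(12K+79)\tau+Y/2$, which proves the first claim.

By $(\ast)$, there are at most $Y/\lambda$ late sets.
\end{proof}

We now find a destination for the surplus of each early set. A singleton $\{v\}\subseteq X$ also counts as an early set, with width $0$ and $\res(\{v\})=1$.

\begin{lemma}\label{lem:export}
Let $T$ be an early set with $\res(T)>0$. We can find either a violated inequality~\eqref{eq:res}, or a hub $\eta=\eta(T)$ such that:
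\begin{enumerate}
\item[(a)] every point of $T$ is at distance less than $Kr_\eta$ from $\eta$;
\item[(b)] $T$ contains no hub of radius $r_\eta$;
\item[(c)] the home of $\eta$ strictly contains $T$;
\item[(d)] $\res(T)\le4\,w(T,r_\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be the least element of $\cR\cup\{\infty\}$ with $Ca>\Phi(T)$. The first two sums in $m(T,a,\cdot)$ are each below $1/4$. For a frozen set this is because (A2) and (A3) failed, and for a singleton the sums are empty.

Check~\eqref{eq:res} with $b=\infty$. If it holds, the balls of radius at least $a$ that meet $T$ have $z$-weight above $1/2$. Let $b\in\cR$ be least such that those of radius in $[a,b]$ have weight at least $1/4$. Then $m(T,a,b)<3/4$. Check~\eqref{eq:res} with this $b$. If it holds, then $w(T,b)\ge\res(T)/4$.

Fix a point $v\in T\cap X$. A ball $\beta$ that meets $T$ and has $r_\beta\ge a$ satisfies $d(v,c_\beta)\le\Phi(T)+r_\beta\le\Gamma r_\beta$. So $(v,a,b)$ is a request. Let $\eta$ be its hub from Lemma~\ref{lem:hubs}. Since $r_\eta\le b$, we get (d). Since $\Phi(T)<Cr_\eta$ and $C+3\Gamma<K$, we get (a). A hub of radius $r_\eta$ in $T$ would force $\Phi(T)\ge2Kr_\eta$, which gives (b).

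When the home of $\eta$ freezes, $y(\eta)\ge Kr_\eta>d(v,\eta)$. By~\eqref{eq:pack}, the home contains $v$. It also contains $\eta\notin T$, so (c) follows from laminarity.
\end{proof}

From now on we assume that no violated inequality has been found.

\subsection{Phase 3: Buying Edges}

Process the frozen sets from larger to smaller. For each such $T$, fix a hub $o_T$ whose home is $T$, and choose a \emph{target} $v_T\in T$ as follows.
\begin{itemize}
\item If $T$ contains a vertex of a subtree bought for a larger set, then $T$ is \emph{tied}, and $v_T$ is such a vertex.
\item Otherwise $T$ is \emph{free}, and $v_T$ is a vertex of $T$ farthest from $o_T$.
\end{itemize}
Then buy the smallest subtree of the Phase~2 forest that contains $v_T$ and all hubs with home $T$. It lies inside $T$.

Maximal frozen sets are free. The \emph{network} of a free set $T$ is the union of the subtrees of all frozen sets whose smallest free superset is $T$, including $T$ itself. Let $\ell_T$ be its length.

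\begin{lemma}\label{lem:net}
Each network is a tree. The network of $T$ contains every hub whose smallest free superset is $T$, and every point of $T$ is within distance $\ell_T$ of $o_T$. Moreover, $\sum_{T\text{ free}}\ell_T\le3Y$.
\end{lemma}
\begin{proof}
The target of a tied set lies on the subtree of a larger set. All frozen sets strictly between the two contain this target and are tied, so the two subtrees belong to the same network. By induction each network is connected. The claim about hubs holds by construction. The claim about distances holds because the network contains $o_T$ and $v_T$.

A free set avoids the subtrees of all larger sets, so different networks are disjoint. It remains to bound the total length bought. The length of a forest edge is the integral over time of the number of active regions that it leaves. Fix a time and contract the current regions. The bought edges between regions form a forest.

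Suppose an inactive region is a leaf of this forest. Its edge belongs to the subtree of a set $T$ that is frozen later. The region must contain $v_T$ or a hub with home $T$. These hubs are still in active regions, so it contains $v_T$. By $(\ast)$, inactive leaves are therefore at most as many as active regions.

In a forest, the degrees of the active nodes sum to at most twice their number plus the number of inactive leaves. This is at most three times their number. Integrating over time gives $3Y$.
\end{proof}

\subsection{Phase 4: Routing the Points}

Every hub and every free set has a bag, initially empty. A point is always either in a bag or \emph{in transit} to a hub. First, each singleton $\{v\}$ \emph{dispatches} its point to the hub $\eta(\{v\})$. Then we process the free sets $T$ from smaller to larger.
\begin{enumerate}
\item Put each point of $T$ that is in transit to a hub of $T$ into the bag of that hub. Let $D$ be the set of these points, and let $Q$ be the set of points of $T$ still in transit. Let $j=|D|\bmod U$.
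\item If $T$ is late or $j=0$, do nothing more.
\item Otherwise, if $|Q|\ge U-j$, take $U-j$ points of $Q$ out of transit and put them into the bag of $T$.
\item Otherwise, take $j$ points of $D$ out of their bags. The set $T$ dispatches them to $\eta(T)$.
\end{enumerate}
The \emph{load} of $T$ consists of the points that were put into bags during its turn and were not taken out again. The load of an early set is divisible by $U$.

All free sets inside an early set $T$ are early, so $|D|+|Q|\equiv\res(T)\pmod U$. In Step~4 we have $0<j+|Q|<U$, and hence
\begin{equation}\label{eq:out}
j+|Q|=\res(T)>0.
\end{equation}
In particular $\eta(T)$ is defined there.

By Lemma~\ref{lem:export}(c), the home of a hub strictly contains every set that dispatches to it. This has two consequences. First, points enter the bag of a hub only during the turn of its smallest free superset. Second, no point is left in transit at the end. So the loads partition $X$, and the load of $T$ lies in its own bag and in the bags of hubs on its network.

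Let $n_\eta$ be the final number of points in the bag of $\eta$.

\begin{lemma}\label{lem:transport}
$\sum_{\eta\in H}r_\eta n_\eta\le24\tau U$.
\end{lemma}
\begin{proof}
Fix $r\in\cR$. Consider the sets that dispatch points to a hub of radius $r$, and let $\mathcal M$ be the maximal ones. They are disjoint. Let $p$ be a point that ends in the bag of a hub of radius $r$. Its last dispatcher is contained in some $T\in\mathcal M$.

If that dispatcher is not $T$ itself, then by Lemma~\ref{lem:export}(b) the destination of $p$ lies outside $T$. So $p$ belongs to $Q$ during the turn of $T$. By~\eqref{eq:out}, the set $T$ therefore accounts for at most $\res(T)$ such points. The same is trivially true if $T$ is a singleton. By Lemma~\ref{lem:export}(d),
\[\sum_{\eta:\,r_\eta=r}n_\eta\le\sum_{T\in\mathcal M}\res(T)\le4\,w(X,r).\]
Multiply by $r$ and sum over $\cR$. Consecutive radii differ by a factor $2$, so the total is at most $8\sum_{v,r}r\,w_{v,r}\le24\tau U$.
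\end{proof}

\subsection{Analysis of the Approximation Factor and Time Complexity}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply Lemma~\ref{lem:cut} to the network and the load of each free set $T$. The bag of a hub $\eta$ is anchored at $\eta$ with radius $Kr_\eta$, by Lemma~\ref{lem:export}(a). The bag of $T$ has fewer than $U$ points and is anchored at $o_T$ with radius $\ell_T$. By Lemmas~\ref{lem:hubs}, \ref{lem:Y}, \ref{lem:net} and~\ref{lem:transport}, the total cost is at most
\[8\sum_T\ell_T+2K\sum_{\eta\in H}r_\eta\,(n_\eta/U+2)\ \le\ 24Y+96K\tau\ \le\ c_0\tau.\]
Only late sets produce partial clusters, at most one each. So there are at most $10^4h$ partial clusters.

The four phases take polynomial time. Run the ellipsoid method on the polytope given by~\eqref{eq:budget} and~\eqref{eq:res}, whose inequalities have polynomial encoding length. At each query point, check~\eqref{eq:budget} and then run the four phases. Return a violated inequality if one is found, and otherwise stop with the clustering. After polynomially many queries we have either stopped or certified that the polytope is empty~\cite{GLS}. In the latter case $\opt_h>\tau$.
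\end{proof}

\section{Reducing the Number of Clusters to $O(h)$}

Deleting one full cluster of large diameter can raise the optimum enormously, since it may take one point from each of $U$ cheap clusters. We show that full clusters of small diameter are safe to delete.

\begin{lemma}[Exchange]\label{lem:exch}
Let $\cF$ be a clustering with $k$ clusters. Let $\cS$ be a family of disjoint full clusters, each of diameter at most $\lambda$, and let $k'=k-|\cS|$. Then the set $X'$ of points outside $\cS$ has a clustering with at most $k'$ clusters and cost at most $5\cost(\cF)+4\cost(\cS)+\lambda k'$.
\end{lemma}
\begin{proof}
Fill up each cluster of $\cF$ with copies of one of its points, and add these copies to $X'$. Now $|X'|=k'U$. It suffices to split $X'$ into full clusters.

Form a bipartite graph on $\cF$ and $\cS$, giving intersecting clusters $F,S$ an edge of weight $a_{FS}=|F\cap S|$. While the graph has a cycle, alternately raise and lower the weights along it until one becomes zero, and delete the edges of weight zero. We get a forest in which adjacent clusters intersect and
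\[\sum_Fa_{FS}=U\quad\text{for all }S,\qquad\sum_Sa_{FS}=U-|F\cap X'|\quad\text{for all }F.\]
Root each tree. For a node $x$, let $n(x)$ count the points of $X'$ in the $\cF$-nodes of its subtree. Summing the equations over a subtree shows that $n(x)\equiv0\pmod U$ for a root $x$, and that $n(S)\equiv a_{FS}\pmod U$ if $S$ is a child of $F$.

Process the nodes from the leaves up. A node $x$ collects the points passed on by its children, together with $x\cap X'$ if $x\in\cF$. The \emph{distance} of a collected point is its distance to the set $x$. The node sorts its points by decreasing distance and cuts off as many blocks of $U$ points as possible. It passes on the remaining $n(x)\bmod U$ points. Roots pass on nothing, so the blocks partition $X'$. Passing a point on from $x$ raises its distance by at most $\diam(x)$.

A block formed at $x$ has diameter at most $\diam(x)$ plus twice its largest distance. A node $F\in\cF$ collects at most $|F\cap X'|+\sum_Sa_{FS}=U$ points, so it forms at most one block. The terms $\diam(x)$ therefore sum to at most $\cost(\cF)+\lambda k'$. Let $L=\cost(\cF)+\cost(\cS)$. It remains to show that the largest distances of the blocks sum to at most $2L$.

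For a block that is not the first at its node, the largest distance is at most the average distance in the previous block. Each node passes on fewer than $U$ points, so the final distances of all points sum to at most $UL$. These blocks thus contribute at most $L$.

Let $f(x)$ be the largest distance in the first block at $x$, or $0$ if there is no block. Let $g(x)$ be $\diam(x)$ plus the largest distance of a point passed on by $x$, or $0$ if none is passed on. A point from a child $x'$ arrives at distance at most $g(x')$, and the points of $x\cap X'$ have distance $0$. We claim that
\[f(x)+g(x)\le\diam(x)+\sum_{x'\text{ child of }x}g(x').\]
This is clear if $x$ forms no block or has no child. Otherwise let $x_1$ be a child maximizing $g$, so that $f(x)\le g(x_1)$. This child supplies fewer than $U$ points, so the first block contains a point from elsewhere. No point passed on has a larger distance than that point, which proves the claim. Summing over all nodes gives $\sum_xf(x)\le L$.
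\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $\cG$ be the clustering from Proposition~\ref{prop:main} for the smallest successful guess, so $\tau\le2\opt_h$. If $h=0$, take $\cS=\cG$. Otherwise let $\cS$ consist of the full clusters of $\cG$ with diameter at most $\lambda=\tau/h$.

At most $c_0h$ clusters of $\cG$ are partial, and at most $c_0h$ have diameter above $\lambda$. Hence $|X'|\le2c_0hU$. Since $\opt_h<\infty$, we also have $kU-n\le hU$. Therefore
\[k'=\frac{|X'|+kU-n}{U}\le(2c_0+1)h.\]
Apply Lemma~\ref{lem:exch} with a clustering $\cF$ attaining $\opt_h$. The resulting cost is $O(\opt_h+\tau)=O(\opt_h)$.

For the last statement we use Theorem~4.1 of~\cite{FLFHF}: capacitated \MSR{} with at most $k'$ centers has a deterministic $3$-approximation running in time $2^{O(k'^2)}n^{O(1)}$. Run it on $X'$ and add the clusters of $\cS$.
\end{proof}

\section{An Approximation with Few Extra Clusters}

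We first allow $\eps k$ extra clusters. Let $\opt=\opt_k$ be the unrestricted optimum.

\begin{proposition}\label{prop:extra}
For $\eps\in(0,1]$ one can find, in deterministic polynomial time, a clustering with at most $(1+\eps)k$ clusters and cost $O(\eps^{-1}\log(2/\eps))\cdot\opt$.
\end{proposition}
\begin{proof}
We run the following algorithm for every guess, and return the cheapest result with at most $(1+\eps)k$ clusters. Consider the guess $\tau\in[\opt,2\opt)$. Put $c=c_0+1$. Proposition~\ref{prop:main} with $h=k$ gives a clustering $\cG$ with at most $ck$ clusters and cost at most $c\tau$.

Fix $\delta\in(0,1]$, and let $t=\delta k$ and $\mu=\tau/t$. Call a cluster \emph{wide} if its diameter exceeds $\mu$, and \emph{narrow} otherwise. We keep the wide clusters of $\cG$, of which there are at most $ct$. We join two narrow clusters of $\cG$ if they are within distance $\mu$ of each other, and call the resulting connected unions \emph{groups}.

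Suppose a group $A$ consists of $g_A$ clusters. One point from each cluster can be joined by a tree of length at most $3\mu(g_A-1)$, so $\diam(A)\le3\mu g_A$. By Lemma~\ref{lem:cut}, any $A'\subseteq A$ can be split into $\lceil|A'|/U\rceil$ clusters of total cost at most $12\mu g_A$. Write
\[|A|=U(\lceil|A|/U\rceil-1)+\rho(A)\quad\text{with }1\le\rho(A)\le U,\qquad M=\sum_A\lceil|A|/U\rceil\le ck.\]
Removing $\rho(A)$ points from $A$ saves one cluster.

\medskip\noindent\emph{The algorithm.} Initially all groups are unmarked. Let $P$ be the current number of marked groups, and let $R=M-k-t-P$. While $R>t$, choose a point $x$, a pairwise distance $r\in(\mu,\tau]$, and a set of $s\ge1$ unmarked groups such that:
\begin{itemize}
\item each chosen group has a point within distance $r$ of $x$;
\item the values $\rho(A)$ of the chosen groups sum to at most $U$;
\item subject to this, $s/r$ is largest.
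\end{itemize}
For fixed $x$ and $r$, the best set is found by taking groups in increasing order of $\rho$. Form one new cluster out of $\rho(A)$ points from each chosen group $A$, and mark these groups. When the loop ends, split what is left of each group using Lemma~\ref{lem:cut}.

\medskip\noindent\emph{Every step has $s/r\ge R/(2\tau)$.} Let $\cF$ be an optimal clustering. It has at most $t$ wide clusters, and each of its narrow clusters meets at most one group. Let $k_A$ be the number of narrow clusters of $\cF$ that meet $A$, so $\sum_Ak_A\le k$. Call $A$ \emph{deficient} if $e_A=\lceil|A|/U\rceil-k_A\ge1$.

The wide clusters of $\cF$ contain at least $U(e_A-1)+\rho(A)$ points of a deficient group $A$. So the values $e_A-1$ of the deficient groups sum to at most $t$. It follows that at least $M-k-t$ groups are deficient, and at least $R$ of these are unmarked.

For a wide cluster $F\in\cF$ and an unmarked deficient group $A$, put
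\[\sigma_{FA}=\min\{1,\ |F\cap A|/\rho(A)\}.\]
Then $\sum_F\sigma_{FA}\ge1$ and $\sum_A\sigma_{FA}\,\rho(A)\le U$. Take unmarked deficient groups meeting $F$ in increasing order of $\rho$, for as long as they fit into $U$, and let $s_F$ be their number. The bound for the fractional knapsack problem gives $\sum_A\sigma_{FA}\le2s_F$, since $s_F\ge1$ whenever such a group exists. Hence $\sum_Fs_F\ge R/2$. On the other hand, $\sum_F\diam(F)\le\tau$. So some $F$ offers a choice with $x\in F$, $r=\diam(F)$ and $s/r\ge R/(2\tau)$.

\medskip\noindent\emph{Counting.} Each step lowers $R$ by $s$ and has $r\le2\tau s/R$. The value $R$ starts below $ck$ and exceeds $t$ before the last step, and the last step has $r\le\tau$. So the chosen values $r$ sum to at most $\tau(2\ln(c/\delta)+1)$. Each exceeds $\mu$, so there are at most $t(2\ln(c/\delta)+1)$ steps. At the end $M-P\le k+2t$. The total number of clusters is thus at most
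\[k+\delta k\,\big(3+c+2\ln(c/\delta)\big).\]
A new cluster has diameter at most $2r$ plus twice the largest diameter of its groups, and each group is marked at most once. So the total cost is $O(\tau\log(c/\delta)+\mu ck)=O(\tau/\delta)$. Choosing $\delta$ to be a small constant multiple of $\eps/\log(2/\eps)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Apply Theorem~\ref{thm:red}, and then apply Proposition~\ref{prop:extra} to $X'$ and $k'\le(2c_0+1)h$ with parameter $\eps/(2c_0+1)$. If $k'\ge|X'|$, use singletons instead. The number of clusters is an integer that is at most $k+\eps h$.
\end{proof}

\section{Concluding Remarks}

We have shown that a metric can be split into $k$ parts of equal size, with constant-factor optimal sum of radii or diameters, in polynomial time. For general instances with uniform capacities, the same guarantee holds with $\eps h$ extra clusters for any fixed $\eps$, or with none in time FPT in $h$.

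The main question left open is a polynomial-time constant factor with exactly $k$ clusters for all $h$. By Theorem~\ref{thm:red}, only $O(h)$ clusters remain to be found, and the difficulty is to decide where the unused capacity should go. Non-uniform capacities are also open beyond the case in Theorem~\ref{thm:bal}, because Lemma~\ref{lem:cut} relies on all clusters being interchangeable. Finally, for balanced clustering there is a wide gap between our constant and the lower bounds of $2$ and $3$.

\appendix
\section{Missing Proofs}\label{app:sites}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:bal}]
Since $n=kU$, a feasible solution opens exactly $k$ sites, each of capacity $U$ and each serving $U$ points. Discard all sites of smaller capacity.

Let an optimal solution have clusters $F_1,\dots,F_k$ with radii $r_1,\dots,r_k$. Their diameters sum to at most $2\sum_jr_j$. So Proposition~\ref{prop:main} with $h=0$ gives full clusters $G_1,\dots,G_k$ of total diameter $O(\sum_jr_j)$.

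The matrix with entries $|G_i\cap F_j|/U$ is doubly stochastic. Hence there is a permutation $\pi$ with $G_i\cap F_{\pi(i)}\neq\emptyset$ for all $i$. The site of $F_{\pi(i)}$ serves $G_i$ with radius at most $r_{\pi(i)}+\diam(G_i)$, and these sites are distinct. A minimum-cost matching of the clusters $G_i$ to the sites therefore has total radius $O(\sum_jr_j)$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AKR} A. Agrawal, P. Klein, R. Ravi. When trees collide: An approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.}, 1995.
\bibitem{ASS} H.-C. An, M. Singh, O. Svensson. LP-based algorithms for capacitated facility location. \emph{FOCS}, 2014.
\bibitem{BLS} S. Bandyapadhyay, W. Lochet, S. Saurabh. FPT constant-approximations for capacitated clustering to minimize the sum of cluster radii. \emph{SoCG}, 2023.
\bibitem{BERW} M. Buchem, K. Ettmayr, H. K. K. Rosado, A. Wiese. A $(3+\eps)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. \emph{SODA}, 2024.
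\bibitem{CFLP} R. D. Carr, L. K. Fleischer, V. J. Leung, C. A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem{CP} M. Charikar, R. Panigrahy. Clustering to minimize the sum of cluster diameters. \emph{J. Comput. Syst. Sci.}, 2004.
\bibitem{DL} H. Dai, S. Li. Capacitated sum of radii: Improved FPT approximations and hardness bounds. arXiv:2612.07177.
\bibitem{FJFLHF} H. Feng, X. Jin, C. Fan, Z. Li, J. Huang, Q. Feng. Minimum sum of radii with outliers: A deterministic PTAS in $n^{O(\log(1/\eps))}$ time. arXiv:2612.42237.
\bibitem{FLFHF} H. Feng, Z. Li, C. Fan, J. Huang, Q. Feng. Optimal FPT approximations for capacitated sum of radii. arXiv:2612.36267.
\bibitem{FG} A. Filtser, A. Gadekar. FPT approximations for capacitated sum of radii and diameters. arXiv:2409.04984.
\bibitem{GW} M. X. Goemans, D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 1995.
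\bibitem{GGY-fpt} F. Grandoni, A. Gupta, J. Yadav. FPT approximation schemes for min-sum radii and min-sum diameters clustering. arXiv:2605.10895.
\bibitem{GGY-ptas} F. Grandoni, A. Gupta, J. Yadav. A PTAS for the minimum sum of radii problem. arXiv:2612.20647.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{IV} T. Inamdar, K. Varadarajan. Capacitated sum-of-radii clustering: An FPT approximation. \emph{ESA}, 2020.
\bibitem{JV} K. Jain, V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM}, 2001.
\bibitem{JKY} R. Jaiswal, A. Kumar, J. Yadav. FPT approximation for capacitated sum of radii. \emph{ITCS}, 2024.
\bibitem{Li} S. Li. On uniform capacitated $k$-median beyond the natural LP relaxation. \emph{SODA}, 2015.
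\end{thebibliography}

\end{document}
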